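\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Triple collisions and the failure of classical freeness for affine $\mathfrak{sl}_3$ at level $-12/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

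\begin{document}

\begin{abstract}
We prove that the simple affine vertex algebra of $\mathfrak{sl}_3$ at the boundary admissible level $-3+\frac35$ is not classically free, and that neither is its Bershadsky--Polyakov reduction. This decides the next level after $-3+\frac34$, where the failure was found in \cite{AD2} by a computer calculation. Our proof is by hand. It also locates the missing relations: in the reduction they occur in every large charge $m$, and their lowest conformal weight is $9|m|/2$ up to a bounded error. We compare the character with the Hilbert series of the arc algebra in an expansion at large charge, whose $l$-th term is governed by a configuration of $l$ points. The two series agree for $l\leq 2$. For $l=3$ the character contains a correction which is too large to come from the triple collisions in the arc algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

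\subsection{Classical freeness at boundary levels}

A vertex algebra $V$ has two commutative approximations: Zhu's algebra $R_V=V/C_2(V)$, and the graded algebra $\gr^F V$ of the Li filtration \cite{Li}. The second is generated by the first as a differential algebra, so there is a surjection
\[
\pi_V: J_\infty R_V\longrightarrow \gr^F V
\]
from the algebra of functions on the arc space of $\operatorname{Spec}R_V$. Following \cite{EH,AEH}, $V$ is called \emph{classically free} if $\pi_V$ is an isomorphism. The character of $V$ can then be computed from $R_V$ alone. The model case is that of the Virasoro minimal models $(2,2k+1)$, where classical freeness expresses the Rogers--Ramanujan--Gordon identities \cite{BMS,EH}.

Those models are reductions of affine vertex algebras at boundary admissible levels. For $\mathfrak{sl}_n$ these levels are $-n+\frac nu$ with $u$ coprime to $n$. Classical freeness of the simple affine vertex algebra at such levels was conjectured for $\mathfrak{sl}_2$ in \cite{AEH}, and proved in \cite{AD1}. Motivated by the superconformal indices of Argyres--Douglas theories, Kang, Lawrie and Song conjectured it for a family containing all boundary levels of type $A$ \cite{KLS}. Arakawa and Dai then found counterexamples for $u=4$ and $n$ odd \cite{AD2}. Their proof reduces to $\mathfrak{sl}_3$ and rests on an exact rank computation: a certain graded piece, of weight $45/2$, has dimension $17929$ in the arc algebra and $17928$ in the Bershadsky--Polyakov algebra. This computation says nothing about other denominators.

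We settle the next case for $\mathfrak{sl}_3$, which is $u=5$. Instead of searching for the first discrepancy, we detect it asymptotically. The $C_2$-algebra of the Bershadsky--Polyakov algebra contains a nilpotent element $W$ supported at the singular point of the associated variety. At large charge, the contributions of the successive powers of the ideal generated by $W$ and its derivatives separate from each other. The $l$-th contribution is dual to a space of polynomials in $l$ points. We determine it exactly for $l\leq2$. For $l=3$ we bound it from below, to first order at $q=1$, using only the collisions of two points. The bound exceeds the corresponding term of the character.

We do not decide the levels $u\geq7$. Remark~\ref{r:other} explains what is missing there.

\subsection{Outline and main results}

In Section~\ref{s:setup} we recall the $C_2$-algebra and the character of the Bershadsky--Polyakov algebra, state our main result (Theorem~\ref{t:main}), and expand the character at large charge. Section~\ref{s:syz} contains two general facts on syzygies of differential ideals.

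In Section~\ref{s:deg} we filter the arc algebra by powers of $W$. We compute the pieces of degree at most two in Proposition~\ref{p:low}, and show in Corollary~\ref{c:finite} that only finitely many further relations appear in degree three. The lower bound in degree three is Proposition~\ref{p:bound}. We prove it in Section~\ref{s:three}, and conclude there.

\medskip

\noindent\textbf{Notation.} We write $\C\{a,b,\ldots\}$ for a ring of differential polynomials, $a'=\partial a$, $a_n=\partial^na/n!$ and $a(x)=\sum_n a_nx^n$. The differential ideal generated by a set $S$ is $[S]$, so that $J_\infty(\C[a,b,\ldots]/(S))=\C\{a,b,\ldots\}/[S]$. Duals are graded duals, and carry the grading of the original space. In a Hilbert series $\ch$, the variable $q$ records the weight and $y$ the charge. The symbol $\preceq$ denotes coefficientwise inequality. We use the usual symbols $(a;q)_n$, $(q)_n=(q;q)_n$, $[n]=\frac{1-q^n}{1-q}$ and $\qb nk$.

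\section{The Bershadsky--Polyakov algebra and its arc algebra}
\label{s:setup}

\subsection{Reduction to the minimal slice}

Let $V=L_{-12/5}(\mathfrak{sl}_3)$, and let $\B$ be its Drinfeld--Sokolov reduction at a minimal nilpotent element. We use the coordinates $X,Y,T,U$ of \cite[Section 2]{AD2} on the Slodowy slice. Their weights are $\frac32,\frac32,1,2$ and their charges are $1,-1,0,0$. The derivation $\partial$ has weight $1$. The characteristic polynomial of a matrix $\mathsf{S}$ in the slice is
\[
\det(s-\mathsf{S})=s^3-3Us-W,\qquad W\coloneqq XY-F,\qquad F\coloneqq T^3-3TU.
\]
We need three facts from the literature. They hold at all boundary levels, and are used in the same way for $u=4$ in \cite[Sections 3 and 4]{AD2}.

\begin{proposition}[Known properties of the reduction]\label{p:known}\leavevmode
\begin{enumerate}
\item \cite[Theorem 4.5.9 and Corollary 4.5.10]{Ara} The map $\pi_\B$ is the restriction of $\pi_V$ to the arcs in the slice. In particular, if $V$ is classically free, so is $\B$.
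\item \cite[Theorems 1 and 2]{AY}, \cite[Theorem 4.1]{Kan} The algebra $R_\B$ is the Jacobian ring of the coefficient of $t^{6}$ in $\det(1-t\mathsf{S})^{5/3}$.
\item \cite{KW} With $\vartheta(a)\coloneqq(a;q^5)_\infty(q^5/a;q^5)_\infty$, we have
\begin{equation}\label{e:char}
\ch\B=\frac{(q^5;q^5)_\infty^2\,\vartheta(q)}{(q)_\infty^2\,\vartheta(yq^{3/2})\,\vartheta(yq^{5/2})\,\vartheta(yq^{7/2})}.
\end{equation}
\end{enumerate}
\end{proposition}

The coefficient in (2) is $\frac59(W^2+3U^3)$. From now on we treat $W$ as an independent variable of weight $3$. Then $A\coloneqq J_\infty R_\B$ is the quotient of $P\coloneqq\C\{X,Y,T,U,W\}$ by
\begin{equation}\label{e:a}
\mathfrak a\coloneqq\big[\,XY-F-W,\;\;3U^2+2TW,\;\;XW,\;\;YW,\;\;(U-T^2)W\,\big].
\end{equation}
We can now state our main result.

\begin{theorem}[Failure of classical freeness]\label{t:main}
There are constants $C$ and $\Delta$ with the following properties. In charge $m$, the kernel of $\pi_\B$ vanishes in all weights less than $\frac92|m|-C$. For all sufficiently large $|m|$, it is non-zero in weight $\frac92|m|+\Delta$. In particular, $\B$ and $L_{-12/5}(\mathfrak{sl}_3)$ are not classically free.
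\end{theorem}

Both $\ch A$ and $\ch\B$ are invariant under $y\mapsto y^{-1}$, so we only consider $m\geq0$.

\subsection{The character at large charge}

For a sequence of series $f_m(q)$, we write $f_m=\Oq(q^{am})$ if the $q$-adic valuation of $f_m$ is at least $am$ minus a constant.

\begin{definition}[The series $H_a$ and $S_l$]
For $a\geq-1$ and $l\geq0$ we set
\[
H_a\coloneqq\sum_{n\geq0}\frac{q^{n^2+n+an}}{(q)_n},\qquad
S_l\coloneqq\frac{(q^{2l+3};q)_\infty}{(yq^{l+3/2};q)_\infty\,(y^{-1}q^{l+3/2};q)_\infty}.
\]
\end{definition}

The Rogers--Ramanujan identities read $H_{-1}=1/\vartheta(q)$ and $H_0=1/\vartheta(q^2)$. We will often use the recursion
\begin{equation}\label{e:rec}
H_a=H_{a+1}+q^{a+2}H_{a+2}.
\end{equation}
If $\tilde X,\tilde Y$ have weight $l+\frac32$ and charges $\pm1$, then $S_l$ is the Hilbert series of $\C\{\tilde X,\tilde Y\}/[\tilde X\tilde Y]$. Indeed, the first $n$ coefficients of $\tilde X(x)\tilde Y(x)$ cut out a union of linear spaces of codimension $n$, so they form a regular sequence.

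\begin{lemma}[Expansion of the character]\label{l:expansion}
Define $c_0\coloneqq H_0$ and
\begin{equation}\label{e:c}
\begin{aligned}
c_1&\coloneqq q[3]c_0-qH_{-1},\\
c_2&\coloneqq q[5]c_1-q^3\qb42c_0+q^3H_0,\\
c_3&\coloneqq q[7]c_2-q^3\qb62c_1+q^6\qb53c_0.
\end{aligned}
\end{equation}
Then the coefficient of $y^m$ in $\ch\B-(q)_\infty^{-1}\sum_{l=0}^3c_lS_l$ is $\Oq(q^{11m/2})$.
\end{lemma}

\begin{proof}
We take partial fractions in $y$. The first poles of \eqref{e:char} that contribute to positive charges are simple, and lie at $y=q^{-3/2},q^{-5/2},q^{-7/2}$. The next one is at $y=q^{-13/2}$. Since $\vartheta(a^{-1})=-a^{-1}\vartheta(a)$, the coefficient of $y^m$ in $\ch\B$ is
\[
\frac{q^{3m/2}}{(q)_\infty^2}\big(H_0-q^{m+1}H_{-1}+q^{2m+3}H_0\big)+\Oq(q^{11m/2}).
\]
In the same way, the coefficient of $y^m$ in $S_l$ is
\begin{equation}\label{e:Sl}
\frac{1}{(q)_\infty}\sum_{n=0}^{3-l}(-1)^nq^{n(n+1)/2}\qb{2l+n+2}{n}q^{(l+n+3/2)m}+\Oq(q^{11m/2}).
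\end{equation}
The definitions of $c_0,\ldots,c_3$ say that the terms in $q^{(k+3/2)m}$ cancel for $k\leq3$.
\end{proof}

With \eqref{e:rec} we can rewrite
\begin{equation}\label{e:c12}
c_1=q^3H_1+(q^4+q^5)H_2,\qquad c_2=(q^6+2q^8+q^9+q^{10})H_2+(q^{11}-q^8)H_3.
\end{equation}

\section{Syzygies of differential ideals}
\label{s:syz}

Let $f_1,\ldots,f_k$ be elements of a ring of differential polynomials $D$. Let $\F$ be the free $D[\partial]$-module on symbols $\langle f_1\rangle,\ldots,\langle f_k\rangle$, and $d:\F\to D$ the map $\langle f_i\rangle\mapsto f_i$. The elements of $\ker d$ are the \emph{syzygies}. Those of the form $d(\xi)\eta-d(\eta)\xi$ are the \emph{Koszul syzygies}.

\subsection{Quadratic differential algebras}

\begin{definition}[The algebra $Q(N)$]
Let $N$ be a symmetric $p\times p$ matrix of nonnegative integers with even diagonal. We define
\[
Q(N)\coloneqq\C\{a^1,\ldots,a^p\}\big/\big[\,a^i\partial^ka^j\;\big|\;k<N_{ij}\,\big].
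\]
\end{definition}

These algebras occur as principal subspaces and in Donaldson--Thomas theory, and the first part of the next lemma is well known \cite{FS,DFR}. The quadratic part $I$ of the defining ideal is a free $\C[\partial]$-module of finite rank. We take a homogeneous basis of it as generators, so that $\F=\C\{a^1,\ldots,a^p\}\otimes I$.

\begin{lemma}[Hilbert series and syzygies of $Q(N)$]\label{l:quad}\leavevmode
\begin{enumerate}
\item If $a^i$ contributes the monomial $\mu_i$ to the Hilbert series, then
\[
\ch Q(N)=\sum_{n_1,\ldots,n_p\geq0}q^{\sum_iN_{ii}\binom{n_i}2+\sum_{i<j}N_{ij}n_in_j}\prod_i\frac{\mu_i^{n_i}}{(q)_{n_i}}.
\]
\item The syzygies are generated by the Koszul syzygies and finitely many others.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form of multidegree $(n_1,\ldots,n_p)$ is determined by its value on a product $\prod_\alpha a^{i(\alpha)}(x_\alpha)$. This is a polynomial, symmetric in the variables of each type. Put $\delta_{\alpha\beta}=(x_\alpha-x_\beta)^{N_{i(\alpha)i(\beta)}}$. The form vanishes on the ideal if and only if the polynomial is divisible by all $\delta_{\alpha\beta}$. This gives (1).

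Likewise, a linear form on $\F$ is an equivariant family of classes $\phi_{\alpha\beta}\in\C[x]/(\delta_{\alpha\beta})$. Suppose that it vanishes on all multiples of Koszul syzygies and of cubic syzygies. The first condition says that the classes attached to two disjoint pairs agree modulo the sum of the two ideals. The second says that the three classes attached to a triple of variables come from a single polynomial. Hence the family defines a regular function on the hypersurface $\prod_{\alpha<\beta}\delta_{\alpha\beta}=0$, outside the diagonals of codimension at least three in the ambient space. A hypersurface is Cohen--Macaulay, so this function is the restriction of a polynomial, which we may symmetrize. The linear form therefore factors through $d$. It follows that Koszul and cubic syzygies generate $\ker d$.

The dual of the space of cubic syzygies is the invariant part of the cokernel of $\C[x_1,x_2,x_3]\to\bigoplus\C[x_1,x_2,x_3]/(\delta_{\alpha\beta})$, summed over the finitely many cubic multidegrees. This cokernel is a finitely generated module supported on a line, so its graded pieces have bounded dimension. Since $\partial$ is injective on $\F$, the cubic syzygies form a finitely generated $\C[\partial]$-module.
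\end{proof}

\subsection{Lifting syzygies}

From now on, the \emph{degree} of an element of $P$ means its degree in $W$ and its derivatives. We put $P^0\coloneqq\C\{X,Y,T,U\}$. Let $f_1,\ldots,f_k$ generate the differential ideal $\mathfrak a$. Let $\mathfrak b$ be the differential ideal generated by their components of lowest degree $\bar f_1,\ldots,\bar f_k$. We give $\langle f_i\rangle$ the degree of $\bar f_i$, and define $\bar d:\F\to P$ by $\langle f_i\rangle\mapsto\bar f_i$. For the filtration by powers of $[W]$, we have surjections
\begin{equation}\label{e:surj}
(P/\mathfrak b)_l\longrightarrow\gr_lA.
\end{equation}
The following is a form of the usual criterion for standard bases, see \cite[Chapter 15]{Eis}.

\begin{lemma}[New relations come from syzygies]\label{l:lift}
Assume that \eqref{e:surj} is bijective in degrees less than $l$. Let $\Sigma$ be a set of homogeneous elements of degree less than $l$, which generates the $P$-module $\ker\bar d$ in those degrees. Then each $\sigma\in\Sigma$ can be corrected by terms of higher degree to an element $\hat\sigma$ with $d\hat\sigma\in[W]^l$. For any such choice, the kernel of \eqref{e:surj} is generated over $P^0$ by the components of degree $l$ of the elements $d\hat\sigma$.
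\end{lemma}

\begin{proof}
If the lowest component of $d\sigma\in\mathfrak a$ has degree less than $l$, it belongs to $\mathfrak b$, and we remove it by correcting $\sigma$. Repeating this gives $\hat\sigma$.

Now let $d\xi\in[W]^l$. If the lowest component of $\xi$ has degree less than $l$, it lies in $\ker\bar d$, so it can be written as $\sum a_\sigma\sigma$ with homogeneous $a_\sigma$. We subtract $\sum a_\sigma\hat\sigma$ from $\xi$. This changes the component of degree $l$ of $d\xi$ by a $P^0$-linear combination of those of the $d\hat\sigma$. After finitely many steps $\xi$ has no component of degree less than $l$, and then the component of degree $l$ of $d\xi$ lies in $\mathfrak b$.
\end{proof}

\section{A degeneration of the arc algebra}
\label{s:deg}

In this section we choose generators of $\mathfrak a$ for which \eqref{e:surj} is bijective up to degree two.

\subsection{Relations of degree at most two}

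\begin{lemma}[Derived relations]\label{l:rel}
The following identities hold in $A$:
\begin{equation}\label{e:derived}
2T^3W=W^2,\qquad 3TU'W=WW',\qquad TW^2=0,\qquad T^2WW''=(T'^2-U'')W^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $UW=T^2W$, we have
\begin{equation}\label{e:FW}
FW=-2T^3W,\qquad F'W=-3TU'W.
\end{equation}
Multiplying $W=XY-F$ and its derivative by $W$ gives the first two identities. Next,
\[
0=(3U^2+2TW)W=3T^4W+2TW^2=\tfrac72\,TW^2.
\]
From $TW^2=0$ and $(U-T^2)W=0$ alone, we deduce
\begin{equation}\label{e:UW2}
UW^2=U'W^2=0,\qquad 2TWW'=-T'W^2,\qquad 2U'WW'=-U''W^2.
\end{equation}
Finally, using $6TUW=3W^2$,
\begin{align*}
0=TW\,(3U^2+2TW)''&=2U'WW'+3U''W^2+4TT'WW'+2T^2WW''\\
&=2(U''-T'^2)W^2+2T^2WW''.\qedhere
\end{align*}
\end{proof}

We take as generators of $\mathfrak a$ the five elements of \eqref{e:a} and the four relations \eqref{e:derived}.

\begin{definition}[The algebras $\Lambda$ and $M$]
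We set
\[
\mathfrak c\coloneqq\big[\,U^2,\;\;(U-T^2)W,\;\;T^3W,\;\;TU'W,\;\;TW^2,\;\;T^2WW''-(T'^2-U'')W^2\,\big],
\]
so that $\mathfrak b=\mathfrak c+[XY-F,\,XW,\,YW]$. We define $\Lambda\coloneqq\C\{T,U,W\}/\mathfrak c$ and $M\coloneqq P/\mathfrak b$. Their components of degree $l$ are denoted $\Lambda_l$ and $M_l$.
\end{definition}

The identities \eqref{e:FW} and \eqref{e:UW2} also hold in $\Lambda$. This algebra has one more grading, the \emph{$T$-degree}, in which $T,U,W,\partial$ have degrees $1,2,0,0$.

\subsection{Separating the free variables}

Let $\lambda$ be a linear form on the component of degree $l$ of $P$. We describe it by the map
\[
\psi:P^0\longrightarrow\C[z_1,\ldots,z_l]^{\mathfrak S_l},\qquad \psi(a)=\lambda\big(a\,W(z_1)\cdots W(z_l)\big),
\]
which vanishes on all but finitely many monomials. We extend $\psi$ linearly over $\C[z]=\C[z_1,\ldots,z_l]$, and write $b\psi$ for the map $a\mapsto\psi(ba)$. We put
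\[
h(x)\coloneqq\prod_{i=1}^l(x-z_i),\qquad t_i\coloneqq T(z_i),\qquad \delta\coloneqq z_1-z_2,\qquad t_{12}\coloneqq\frac{t_1-t_2}{\delta}.
\]
The form $\lambda$ vanishes on $\mathfrak c$ if and only if
\begin{gather}
U(x)^2\psi=0,\qquad (U(z_i)-t_i^2)\psi=t_i^3\psi=t_iU'(z_i)\psi=0,\label{e:C1}\\
t_1\psi\equiv0\ \bmod\delta,\qquad 2t_1^2\psi\equiv\delta^2\big(t_{12}^2-U''(z_1)\big)\psi\ \bmod\delta^3,\label{e:C2}
\end{gather}
where \eqref{e:C2} is absent for $l<2$. The last congruence encodes the last generator of $\mathfrak c$ together with $T^2W^2=T^2WW'=0$, and these two relations follow from $TW^2=0$.

For $a\in\{X,Y,T\}$ we divide by $h$:
\[
a(x)=a^{<}(x)+h(x)\tilde a(x),\qquad \deg_xa^{<}<l.
\]
The coefficients of $a^{<}$ and $\tilde a$ are obtained from those of $a$ by a unitriangular substitution over $\C[z]^{\mathfrak S_l}$. The infinite sums in this substitution are harmless, since $\psi$ has finite support. We may thus use these coefficients as new variables. The weight of $\tilde a_n$ is that of $a_{n+l}$.

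\begin{definition}[The spaces $\E_l$]
Let $\E_l$ be the space of linear forms $\psi$ on $\Lambda_l$ such that $\tilde T(x)\psi=0$, and let $e_l$ be its Hilbert series. We write $e_l^\sharp$ for its Hilbert series with respect to the sum of the weight and the $T$-degree.
\end{definition}

\begin{lemma}[Separation of variables]\label{l:sep}
For every $l\geq0$:
\begin{enumerate}
\item $\ch\Lambda_l=(q)_l\,e_l/(q)_\infty$ and $\ch M_l=S_l\ch\Lambda_l$.
\item If $v\in\Lambda_l$ is non-zero, then $X_l^mv\neq0$ in $M_l$ for all $m\geq0$.
\item For $j<l$, the elements $X_j,Y_j,T_j$ act locally nilpotently on $M_l$.
\end{enumerate}
Moreover, $2T'^3W^2=3T'U''W^2$ in $\Lambda$.
\end{lemma}

\begin{proof}
The conditions \eqref{e:C1}--\eqref{e:C2} are $\C[z]$-linear and involve $T$ only through $T^{<}$. The variables $\tilde T_n$ are therefore free, and this gives $\ch\Lambda_l$.

By \eqref{e:FW}, if $\psi$ vanishes on $\mathfrak c$ then $F(x)\psi$ has a double zero at each $x=z_i$. So $F(x)=h(x)^2\tilde F(x)$ on $\Lambda_l$, where the coefficients of $\tilde F$ are commuting endomorphisms of $\Lambda_l$. For $l=2$ and $z_1=z_2$ we get $F'''W^2=0$. In view of \eqref{e:UW2}, this is the last assertion.

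The form $\psi$ vanishes on $[XW,YW]$ if and only if $X^{<}\psi=Y^{<}\psi=0$. The remaining condition is then $h^2(\tilde X\tilde Y-\tilde F)\psi=0$. We may cancel $h^2$, because $\psi$ takes its values in a polynomial ring. Hence $M_l$ is the quotient of $\Lambda_l\otimes\C\{\tilde X,\tilde Y\}$ by the coefficients of $\tilde X\tilde Y-\tilde F$. Filter by the number of letters $\tilde X,\tilde Y$. The leading terms of these coefficients form a regular sequence, so the associated graded space of $M_l$ is $\Lambda_l\otimes\C\{\tilde X,\tilde Y\}/[\tilde X\tilde Y]$. This gives $\ch M_l$. It also gives (2), since $X_l^mv$ does not involve $\tilde Y$ and its coefficient of $\tilde X_0^m$ is $v$.

Symmetric polynomials in $z$ without constant term act on $M_l$. They commute with $P^0$ and lower the weight, so they act locally nilpotently. Modulo the ideal they generate, $a_j=a^{<}_j$ for $j<l$. Now $X^{<}$ and $Y^{<}$ act by zero. The coefficients of $T^{<}$ are linear combinations over $\C(z)$ of the $t_i$, whose cubes vanish, so they are nilpotent. This proves (3).
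\end{proof}

\subsection{A quadratic model}

We adjoin to $P$ new variables standing for
\[
\theta^j=T^jW\quad(j=1,2),\qquad\kappa^j=T'^jW^2\quad(j=0,1,2),
\]
and we put $\theta^0=W$. The superscripts of $\theta$ and $\kappa$ are labels. The variable $\theta^j$ has degree $1$ and weight $3+j$, while $\kappa^j$ has degree $2$ and weight $6+2j$. Both have $T$-degree $j$.

\begin{definition}[The model $Q$]
Let $Q\coloneqq Q(N)$ be the quadratic algebra on $X,Y,T,U,\theta^j,\kappa^j$, where the non-zero entries of $N$ are, for $a\in\{X,Y,T\}$,
\begin{gather*}
N(X,Y)=1,\qquad N(U,U)=2,\qquad N(a,\theta^j)=1,\qquad N(a,\kappa^j)=N(U,\kappa^j)=2,\\
\big(N(U,\theta^j)\big)_j=(1,2,2),\qquad
\big(N(\theta^i,\theta^j)\big)_{i,j}=\begin{pmatrix}2&2&3\\2&4&4\\3&4&6\end{pmatrix}.
\end{gather*}
\end{definition}

Fix a large integer $\Omega$. We filter $M$ and $\Lambda$ increasingly, by assigning to the generators and their derivatives the orders
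\[
\omega(\kappa^j)=0,\qquad\omega(U)=1,\qquad\omega(T)=2,\qquad\omega(X)=\omega(Y)=\omega(\theta^j)=\Omega.
\]

\begin{lemma}[Upper bound]\label{l:model}
Every defining relation of $Q$ is the $\omega$-leading term of a relation of $M$. If it does not involve $X,Y$, it is the $\omega$-leading term of a relation of $\Lambda$.
\end{lemma}

\begin{proof}
Apart from those between two letters $\theta$, the relations of $Q$ are the leading terms of
\begin{gather*}
XY=F,\qquad U^2=0,\qquad X\theta^j=X\kappa^j=X'\kappa^j=0\quad\text{and likewise for }Y,\\
T\theta^0=\theta^1,\qquad T\theta^1=\theta^2,\qquad T\theta^2=0,\qquad U\theta^0=\theta^2,\qquad U\theta^j=U'\theta^j=0\quad(j=1,2),\\
T\kappa^j=U\kappa^j=U'\kappa^j=0,\qquad T'\kappa^0=\kappa^1,\qquad T'\kappa^1=\kappa^2,\qquad 2T'\kappa^2=3U''\kappa^1.
\end{gather*}
For the remaining ones, it suffices to show that $\theta^i\partial^k\theta^j$ belongs to $[W^2]\subset\Lambda$ for $k<N(\theta^i,\theta^j)$. Indeed, it is then a combination of derivatives of $\kappa^0$ with coefficients in $\C\{T,U\}$, and such an expression has order less than $2\Omega$ if $\Omega$ is large.

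Let $\psi$ be a linear form on $\Lambda_2$ that vanishes on $[W^2]$. Its values are symmetric and vanish at $\delta=0$, so $\psi=\delta^2\chi$. By \eqref{e:C2}, $t_1^2\chi$ is divisible by $\delta$. Since $t_1\equiv t_2$ modulo $\delta$, so are $t_2^2\chi$, $t_1t_2\chi$ and $t_1t_2(t_1+t_2)\chi$. The last two are symmetric, hence divisible by $\delta^2$. As $t_1^3\chi=t_2^3\chi=0$, we also have
\[
-3t_1t_2(t_1-t_2)\chi=\delta^3t_{12}^3\chi,\qquad 6t_1^2t_2^2\chi=\delta^4t_{12}^4\chi.
\]
Thus $t_1^it_2^j\psi$ is divisible by $\delta^{N(\theta^i,\theta^j)}$ in all cases, as required.
\end{proof}

\begin{proposition}[The degrees at most two]\label{p:low}
For $l\leq2$ the map $M_l\to\gr_lA$ is bijective, we have $\ch M_l=\ch Q_l$, and $(q)_le_l=c_l$. Moreover, $(q)_2e_2$ and $(q)_2e_2^\sharp$ are the values at $\tau=1$ and $\tau=q$ of
\begin{equation}\label{e:e2}
\begin{split}
&\big(q^6(1-q^2)(1+\tau q^2+\tau^2q^4)+q^8\big)H_2^\tau+(1+q)(\tau q^9+\tau^2q^{11})H_3^\tau\\
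&\qquad+\big(\tau^2q^{12}+(1+q)\tau^3q^{13}+\tau^4q^{16}\big)H_4^\tau,
\end{split}
\end{equation}
where $H_a^\tau$ means $H_a$ for $\tau=1$, and $H_{a+2}$ for $\tau=q$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} We apply Lemma~\ref{l:quad}-(1) to $Q_l$. The sum over the letters $X,Y$ gives $S_l$, the sum over $T$ gives $(q)_l/(q)_\infty$, and the sum over $U$ gives one of the $H_a$. After removing the factor $S_l/(q)_\infty$, we are left with $H_0$ for $l=0$, with $q^3H_1+(q^4+q^5)H_2$ for $l=1$, and with \eqref{e:e2} for $l=2$. Here $\tau$ records the $T$-degree. At $\tau=1$, substituting $q^4H_4=H_2-H_3$ turns \eqref{e:e2} into the expression \eqref{e:c12} of $c_2$. Lemma~\ref{l:model} therefore gives
\begin{equation}\label{e:upper}
\ch\Lambda_l\preceq c_l/(q)_\infty\qquad(l\leq2).
\end{equation}

\medskip
\noindent\textsc{Step 2.} By Lemma~\ref{l:sep}, the spaces $M_l$ with $l\geq3$ have no element of charge $m$ and weight less than $9m/2$. Hence Lemma~\ref{l:expansion} and \eqref{e:upper} show that, in charge $m$ and weight less than $9m/2-C$, the dimension of $M$ is at most that of $\B$. Since $M$ surjects onto $\gr A$, and $A$ onto $\gr^F\B$, all our bounds are equalities in this range.

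For $l\leq2$ and any fixed $\Delta$, the weight $\Delta+(l+\frac32)m$ lies in this range when $m$ is large. As $S_l$ contains the monomial $y^mq^{(l+3/2)m}$, the bound \eqref{e:upper} is an equality. The surjection given by Lemma~\ref{l:model} is then bijective in degree $l$, and it respects the $T$-degree. This proves all the assertions on Hilbert series. By Lemma~\ref{l:sep}-(2), the same argument shows that $\Lambda_l\to\gr_lA$ is injective for $l\leq2$.

\medskip
\noindent\textsc{Step 3.} Clearly $M_0=\gr_0A$. For $l=1$ and then $l=2$, it remains to show that the kernel of $M_l\to\gr_lA$ is generated by elements of $\Lambda_l$. We use Lemma~\ref{l:lift}. Call an element of $\F$ \emph{neutral} if neither its coefficients nor its symbols involve $X$ or $Y$.

In degree $0$, the coefficients $r_n$ of $r\coloneqq XY-F$ form a regular sequence modulo $[U^2]$. So $\ker\bar d$ is generated by neutral syzygies and Koszul syzygies.

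In degree $1$, both $\F$ and $P$ are freely generated over $\C[\partial]$ by the terms in which $W$, or the symbol of degree $1$, is not differentiated. So $\ker\bar d$ is generated under $\partial$ by the relations in $P^0$ between
\[
(U^2)_n,\quad U_0-T_0^2,\quad T_0^3,\quad T_0U_1,\qquad X_0,\quad Y_0,\quad r_n.
\]
Modulo the first four families, $X_0,Y_0,r_2,r_3,\ldots$ is a regular sequence. The elements $r_0,r_1$ lie in the ideal generated by the others, by \eqref{e:FW}. Besides neutral and Koszul syzygies, we thus only need the following ones and their derivatives. We name the symbols after their lowest components.
\begin{itemize}
\item The syzygies $X\langle aW\rangle-a\langle XW\rangle$ for $a\in\{Y,\,U-T^2,\,T^3,\,TU'\}$, and their analogues for $Y$. Their images under $d$ are zero or proportional to $XW^2$ or $XWW'$. Adding a multiple of $W\langle XW\rangle$ or $W'\langle XW\rangle$ gives a correction with $d\hat\sigma=0$.
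\item The syzygies $W\langle r\rangle-Y\langle XW\rangle+\nu$ and $W\partial\langle r\rangle-X'\langle YW\rangle-Y'\langle XW\rangle+\nu'$, where $\nu,\nu'$ are neutral with $\bar d\nu=FW$ and $\bar d\nu'=F'W$. Their images under $d$ do not involve $X,Y$.
\end{itemize}
Koszul syzygies for $\bar d$ are corrected to Koszul syzygies for $d$. In all remaining cases $d\sigma\in\C\{T,U,W\}$. Since $\Lambda$ embeds in $M$, the corrections can then be chosen neutral, and $d\hat\sigma\in\C\{T,U,W\}$. This concludes the proof.
\end{proof}

\begin{corollary}[Further relations in degree three]\label{c:finite}
The kernel $K$ of $M_3\to\gr_3A$ is a finitely generated $P^0[\partial]$-module. There is a Laurent polynomial $p(y,q^{1/2})$ with nonnegative coefficients such that
\[
\ch K\preceq p\cdot\frac{H_0\,S_3}{(1-q)\,(q^4;q)_\infty}.
\]
\end{corollary}

\begin{proof}
Let $\F^+$ be the free module, over the enlarged ring of differential polynomials, on the relations of Lemma~\ref{l:model}. Since $\ch M_l=\ch Q_l$ for $l\leq2$, their $\omega$-leading terms generate all leading terms in these degrees. So in degree at most two these relations present $M$, the syzygies of $Q$ lift to syzygies in $\F^+$, and lifts of generators are generators. Koszul syzygies lift to Koszul syzygies. By Lemma~\ref{l:quad}-(2), the syzygies of degree at most two in $\F^+$ are generated by Koszul syzygies and finitely many others.

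The same is then true in $\F$. Indeed, expressing each family of relations through the other gives homogeneous maps $\iota:\F\to\F^+$ and $\rho:\F^+\to\F$ compatible with $\partial$ and the differentials, where $\rho$ replaces $\theta^j,\kappa^j$ by their values. The map $\rho$ preserves Koszul syzygies. A syzygy $\xi\in\F$ differs from $\rho\iota\xi$ by an element of the submodule generated by the finitely many syzygies $\langle f_i\rangle-\rho\iota\langle f_i\rangle$.

We now apply Lemma~\ref{l:lift} with $l=3$. Koszul syzygies contribute nothing, and $\partial^n\hat\sigma$ is a correction of $\partial^n\sigma$. So $K$ is finitely generated over $P^0[\partial]$.

Let $v$ be a homogeneous generator. By Lemma~\ref{l:sep}-(3), it is killed by a power of the ideal $(X_j,Y_j,T_j\mid j\leq2)$. Hence $P^0v$ has a finite filtration by cyclic modules over
\[
P^0\big/\big([U^2]+(X_j,Y_j,T_j\mid j\leq2)+(r_n\mid n\geq6)\big).
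\]
The $r_n$ with $n\geq6$ form a regular sequence modulo the other generators, so this ring has Hilbert series $H_0S_3/(q^4;q)_\infty$. The factor $1/(1-q)$ accounts for the powers of $\partial$.
\end{proof}

\section{Configurations of three points}
\label{s:three}

We now bound $e_3$ from below. We embed $\E_l$ in an explicit space which ignores collisions, and we count the conditions imposed by the collision of two points.

\subsection{The space without collisions}

\begin{definition}[The spaces $\G_l$]
Let $\G_l$ be the space of finitely supported, $\mathfrak S_l$-equivariant families of polynomials
\[
\phi_{J,n}(z_1,\ldots,z_l;u_1,\ldots,u_n),\qquad J\subseteq\{1,\ldots,l\},\quad n\geq0,
\]
which are symmetric in the $u_k$ and divisible by $\prod_{k<k'}(u_k-u_{k'})^2\prod_k\prod_{i\in J}(u_k-z_i)^2$. The weight of $\phi_{J,n}$ is $3l+|J|+2n$ plus its polynomial degree. Its $T$-degree is $|J|+2n$.
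\end{definition}

The Hilbert series of $\G_l$ for the weight, and for the sum of the weight and the $T$-degree, are
\begin{equation}\label{e:g}
g_l=\frac{q^{3l}}{(q)_l}\sum_{j=0}^lq^j\qb ljH_{2j},\qquad
g_l^\sharp=\frac{q^{3l}}{(q)_l}\sum_{j=0}^lq^{2j}\qb ljH_{2j+2}.
\end{equation}

To $\psi\in\E_l$ we attach the family
\[
\phi_{J,n}=\psi\Big(\prod_{i\in J}t_i\;\prod_{k=1}^nU(u_k)\Big),
\]
which belongs to $\G_l$ by \eqref{e:C1}. Conversely, regard each component of $\phi\in\G_l$ as a map $\phi_J:\C\{U\}\to\C[z]$. Over $\C(z)$ the $t_i$ can replace the coefficients of $T^{<}$ as variables. So we can set $\tilde T\psi=0$ and
\begin{equation}\label{e:inverse}
\psi\Big(a\prod_it_i^{j_i}\Big)\coloneqq\phi_J\Big(a\prod_iU(z_i)^{\lfloor j_i/2\rfloor}\Big),\qquad a\in\C\{U\},\quad J=\{i\mid j_i\text{ odd}\}.
\end{equation}
The map $\phi_J$ is killed by $U(z_i)^2$ and $U(z_i)U'(z_i)$ for all $i$, and by $U(z_i)$ and $U'(z_i)$ for $i\in J$. Hence \eqref{e:inverse} satisfies \eqref{e:C1}, and it is the only solution with family $\phi$. We thus identify $\E_l$ with the subspace of those $\phi\in\G_l$ for which \eqref{e:inverse} has no pole along $\delta=0$ and satisfies \eqref{e:C2}.

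\begin{lemma}[Pair conditions]\label{l:pair}\leavevmode
\begin{enumerate}
\item We have $\delta^8\G_2\subseteq\E_2$.
\item For $\phi\in\G_3$, define two elements of $\G_2[z_3]$ by $\phi^{(0)}_J=\phi_J$ and $\phi^{(1)}_J=\phi_{J\cup\{3\}}$, where $J\subseteq\{1,2\}$. If both belong to $\E_2[z_3]$, then $\phi\in\E_3$.
\item The injective endomorphism of $\G_2[z_3]$ given by
\[
(\Theta\phi)_{J,n}\coloneqq\phi_{J,n}\prod_{i\in J}(z_i-z_3)\prod_{k=1}^n(u_k-z_3)^2
\]
preserves $\E_2[z_3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $l=2$, the elements $t_1$ and $t_{12}$ can replace the coefficients of $T^{<}$ over $\C[z]$. The map \eqref{e:inverse} vanishes on monomials of degree more than four in them, so its poles have order at most four. After multiplication by $\delta^8$ all its values are divisible by $\delta^4$, and \eqref{e:C2} holds.

(2) Absence of poles along $\delta=0$ and the congruences \eqref{e:C2} can be checked in the local ring $\C[z_1,z_2,z_3]_{(\delta)}$. Over this ring $t_1,t_{12},t_3$ can replace the coefficients of $T^{<}$. So it suffices to check the conditions for each of the maps $t_3^j\psi$, restricted to polynomials in $t_1,t_{12}$ and the $U_n$. For $j=0,1$ these are the maps attached to $\phi^{(0)}$ and $\phi^{(1)}$. For $j=2$ we have $t_3^2\psi=U(z_3)\psi$, and the action of the $U_n$ preserves the conditions. For $j\geq3$ the map is zero.

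(3) Put $\ell(x)=x-z_3$. The map $\Theta$ is composition with the substitution $T(x)\mapsto\ell(x)T(x)$, $U(x)\mapsto\ell(x)^2U(x)$, so it creates no poles. Writing $\ell=\ell(z_1)$, this substitution acts by
\[
t_1\mapsto\ell t_1,\qquad t_{12}\mapsto\ell t_{12}+t_2,\qquad U''(z_1)\mapsto\ell^2U''(z_1)+4\ell U'(z_1)+2U(z_1).
\]
On $\E_2$, the operators $t_2$, $U(z_1)$ and $U'(z_1)$ vanish modulo $\delta$, because $TW^2=UW^2=U'W^2=0$. Thus the two congruences \eqref{e:C2} are simply multiplied by $\ell$ and $\ell^2$.
\end{proof}

\subsection{The lower bound}

We now evaluate our series at real $q=1-\varepsilon\in(0,1)$ and let $\varepsilon\to0$. They all converge, by comparison with the Hilbert series of rings of differential polynomials. We have $0<H_{a+1}\leq H_a$, and \eqref{e:rec} gives $H_0\leq3H_2$.

\begin{proposition}[Excess in degree three]\label{p:bound}
As $\varepsilon\to0$, we have
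\[
(q)_3\,e_3-c_3\geq2\varepsilon H_2+O(\varepsilon^2H_0).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:pair}-(2), $\E_3$ contains the common kernel of the two maps
\[
\G_3\longrightarrow\G_2[z_3]/\E_2[z_3],\qquad\phi\longmapsto\phi^{(0)},\qquad\phi\longmapsto\phi^{(1)}.
\]
They lower the weight by $3$ and by $4$. The rank of the first is therefore bounded by $q^3(g_2-e_2)/(1-q)$.

The element $\phi^{(1)}$ lies in the subspace $\mathcal H\subseteq\G_2[z_3]$ of families divisible by $\prod_k(u_k-z_3)^2$. By Lemma~\ref{l:pair}, the intersection $\mathcal H\cap\E_2[z_3]$ contains $\Theta\E_2[z_3]+\delta^8\mathcal H$. The rank of the second map is thus bounded by $q^4$ times
\[
\ch\frac{\Theta\G_2[z_3]}{\Theta\E_2[z_3]}+\ch\frac{\mathcal H}{\Theta\G_2[z_3]+\delta^8\mathcal H}.
\]
Since $\Theta$ raises the weight by the $T$-degree, the first term equals $(g_2^\sharp-e_2^\sharp)/(1-q)$. For every $J\subseteq\{1,2\}$, the ring $\C[z_1,z_2,z_3]/\big(\delta^8,\prod_{i\in J}(z_i-z_3)\big)$ is finite over $\C[z_3]$, so the second term is $O(H_0/\varepsilon)$. Multiplying by $(q)_3$, we obtain
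\begin{equation}\label{e:union}
(q)_3e_3\geq(q)_3g_3-q^3[3]\,(q)_2(g_2-e_2)-q^4[3]\,(q)_2(g_2^\sharp-e_2^\sharp)+O(\varepsilon^2H_0).
\end{equation}

It remains to expand to first order. By \eqref{e:rec}, each series in the table below is a combination of $H_3$ and $H_4$ with coefficients in $\C[q^{\pm1}]$. We expand these coefficients and write the series as $f^0-\varepsilon f^1+O(\varepsilon^2H_0)$, where a pair $(a,b)$ stands for $aH_3+bH_4$. The left half of the table follows from \eqref{e:rec}. The right half then follows from \eqref{e:c}, \eqref{e:e2} and \eqref{e:g}, using $\qb nk=\binom nk\big(1-\frac{k(n-k)}2\varepsilon\big)+O(\varepsilon^2)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c||c|c|c}
 & f^0 & f^1 & & f^0 & f^1\\ \hline
H_0&(3,2)&(5,10)& c_1&(4,3)&(18,24)\\
H_1&(2,1)&(3,4)& c_2=(q)_2e_2&(5,5)&(44,61)\\
H_2&(1,1)&(0,4)& c_3&(5,10)&(78,172)\\
H_3&(1,0)&(0,0)& (q)_2g_2&(5,5)&(38,53)\\
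H_4&(0,1)&(0,0)& (q)_3g_3&(5,10)&(64,116)\\
H_5&(1,-1)&(-5,5)& (q)_2e_2^\sharp&(0,5)&(5,40)\\
H_6&(-1,2)&(11,-17)& (q)_2g_2^\sharp&(0,5)&(7,30)
\end{array}
\]
When we subtract $c_3$ from the right-hand side of \eqref{e:union}, the terms of order zero cancel. The coefficient of $\varepsilon$ is
\[
(14,56)-3\,(6,8)-3\,(-2,10)=(2,2).
\]
Since $H_3+H_4\geq H_2$, the result follows.
\end{proof}

\subsection{Comparison with the character}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k_m(q)$ be the coefficient of $y^m$ in $\ch A-\ch\B$. This is the Hilbert series of the part of charge $m$ of $\ker\pi_\B$. The spaces $\gr_lA$ with $l\geq4$ contribute $\Oq(q^{11m/2})$ to it. By Proposition~\ref{p:low}, those with $l\leq2$ cancel the corresponding terms in Lemma~\ref{l:expansion}. Using Lemma~\ref{l:sep} and \eqref{e:Sl} for $l=3$, we find
\[
k_m=q^{9m/2}\,\frac{(q)_3e_3-c_3}{(q)_\infty^2}-\big(\text{coefficient of }y^m\text{ in }\ch K\big)+\Oq(q^{11m/2}).
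\]
In particular $k_m=\Oq(q^{9m/2})$, which is the first assertion.

By Corollary~\ref{c:finite} and \eqref{e:Sl}, we have
\[
k_m\succeq q^{9m/2}L(q)+\Oq(q^{11m/2}),\qquad
L\coloneqq\frac{(q)_3e_3-c_3-p(q^{-9/2},q^{1/2})\,(1-q^2)(1-q^3)H_0}{(q)_\infty^2}.
\]
The last term of the numerator is $O(\varepsilon^2H_0)$. Proposition~\ref{p:bound} and the inequality $H_0\leq3H_2$ therefore give $L(q)>0$ for $q$ close to $1$. Hence some power $q^\Delta$ has a positive coefficient in $L$. For all large $m$, the coefficient of $q^{9m/2+\Delta}$ in $k_m$ is then positive. So $\B$ is not classically free, and by Proposition~\ref{p:known}-(1) neither is $V$.
\end{proof}

\begin{remark}[Other denominators]\label{r:other}
We used $u=5$ through the relation $U^2=0$ in degree zero. It reflects the fact that the principal reduction of $V$ is the Lee--Yang model. This is what makes both the quadratic model $Q$ and the spaces $\G_l$ explicit. For $u\geq7$, the corresponding relations are those of the minimal model $\mathcal W_3(3,u)$, and we have not constructed the analogues of $Q$ and $\G_l$. We expect classical freeness to fail at those levels too, but we do not have a proof.
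\end{remark}

\end{document}
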